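\documentclass[a4paper,twocolumn,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hk}{\hat\kappa}

\begin{document}

\title{Persistent negative skewness of wave-function decay\\ in Anderson localization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the logarithmic decay factor $A(r)$, obtained from the transfer-matrix iteration for the Anderson model in $d\ge2$, can remain negatively skewed at arbitrarily large distances $r$ and fixed disorder. The iteration is started from a plane wave, and any fixed number of initial steps may be discarded. For every large $r$ there is a width, at most a fixed power of $r$, at which the skewness is $S\le-1/10$. We also show that a limiting shape of the distribution with diverging spread, if it is the same for all aspect ratios, must be an extreme-value law. This excludes the log-normal amplitudes of single-parameter scaling theory, as well as the Tracy--Widom and Baik--Rains forms. In $d=2$ both results are unconditional for box disorder of width $W>54$ and energies $E^2<W^2/4-3$. At smaller $W$, in the same range of energies, they follow from exponential decay of fractional moments of the Green's function. The main tool is an inequality for the third cumulant of the logarithm of a sum of independent terms, which holds whatever the shape of their common distribution.
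\end{abstract}
\maketitle

\section{INTRODUCTION}
\label{intro}

In the Anderson model~\cite{and58} an electron hops between lattice sites whose energies are random. When it is localized its wave function falls off exponentially, but the amplitude reached at a distance $r$ varies by orders of magnitude between samples. The natural variable is therefore the logarithmic decay factor $A(r)$. For weakly disordered chains, single-parameter scaling theory (SPST)~\cite{gof4,atef80} gives it a Gaussian distribution whose mean and variance both equal $r/\lambda$, where $\lambda$ is the localization length. A Gaussian form has often been assumed in higher dimensions too.

Numerical work in $d=2$ has put this in doubt. Kantelhardt and Bunde~\cite{kb02} found that the fitted $\lambda$ drifts with distance. De Queiroz~\cite{dq02} extracted $A(r)$ from the vectors iterated in the transfer-matrix (TM) method~\cite{ps81,mkk83}. On strips of width $L\le64$ he measured a skewness $0.15\lesssim-S\lesssim0.30$, growing in magnitude with $r$. Slevin, Asada and Deych~\cite{sad04} found $S=-0.33$ at $L=128$ and strong disorder, but regarded the normal law as an adequate approximation. Later simulations of the log-conductance gave the Tracy--Widom law for narrow leads and suggested the Baik--Rains law for wide ones~\cite{sop07,pso09}. Swain, Adam and Lemari\'e~\cite{sal25} obtained Tracy--Widom laws with high precision in geometries with a narrow lead, and reported systematic departures from the Baik--Rains form when both leads are wide.

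This evidence comes from finite samples and from an analogy with directed polymers. Rigorous work has established localization at strong disorder~\cite{am93,sch15} and lower bounds on the fluctuations of the logarithm of the Green's function on strips~\cite{bgv15}. We know of no proof that the skewness has the observed sign, or that it survives as $r\to\infty$.

Here we prove both, for wide samples started from a plane wave. A wide sample conducts through many nearly independent pieces in parallel, a picture used by Raikh and Ruzin~\cite{rr87} for random barriers. It suggests extreme-value statistics, but the classical limit theorems cannot be invoked: the distribution of one piece changes with $r$, and the shape of its tail is unknown. We get around this by averaging over $\ln L$, which fixes the sign of the third cumulant for any tail. In Sec.~\ref{method} we express the TM decay factor through a Green's function, and derive the cumulant inequality for exactly independent pieces. In Sec.~\ref{twod} we apply it to strips in $d=2$, and by the same argument to bars in $d>2$. Sec.~\ref{conc} summarizes the results and their limits.

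\section{Method and independent-channel illustration}
\label{method}

The Hamiltonian is
\begin{equation}
{\cal H}=\sum_x\varepsilon_x|x\rangle\langle x|+\sum_{x\sim x'}|x\rangle\langle x'| ,
\end{equation}
where the second sum is over ordered pairs of neighbors, and the $\varepsilon_x$ are independent and uniform in $[-W/2,W/2]$. The sites are arranged in columns $k=1,2,\dots$, each a periodic cube of $n=L^{d-1}$ sites, with $d\ge2$. Angular brackets denote averages, $\kappa_2$ and $\kappa_3$ are the second and third cumulants, and $S=\kappa_3/\kappa_2^{3/2}$. The positive constants $C,c$ may change from line to line and never depend on $r$ or $L$.

Let $H_k$ be the restriction of ${\cal H}$ to column $k$. At energy $E$ the amplitudes obey
\begin{equation}
\begin{pmatrix}\psi_{k+1}\\ \psi_k\end{pmatrix}
=T_k\begin{pmatrix}\psi_k\\ \psi_{k-1}\end{pmatrix},\quad
T_k=\begin{pmatrix}E-H_k&-1\\ 1&0\end{pmatrix}.
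\end{equation}
We iterate $n+1$ vectors, with Gram--Schmidt orthonormalization at each step. Initially the first $n$ span the space of vectors $(\psi,0)$. The last is $(0,f)$, where $f=n^{-1/2}(1,\dots,1)$ is a plane wave. Let $b_k$ be the length of the last vector at step $k$, after orthogonalization and before normalization. Following Ref.~\onlinecite{dq02}, we discard $N_{\rm in}$ steps and put
\begin{equation}
A(r,L)=-\sum_{k=N_{\rm in}+1}^{N_{\rm in}+r}\ln b_k .
\label{eq:A}
\end{equation}
Throughout, $N_{\rm in}\ge0$ is fixed and each sample is started afresh. We write $A_0$ for the case $N_{\rm in}=0$.

{\it Green's function form.}
Let $M=T_r\cdots T_1$, and let $U$ be its first block column, with blocks $\Psi_{r+1}$ and $\Psi_r$. The product $b_1\cdots b_r$ is the distance from $M(0,f)$ to the range of $U$. We have $M^TJM=J$ for $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Hence the range of $JU$ is the orthogonal complement of that of $U$, and $(JU)^TM(0,f)=f$. Projecting on this complement gives
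\begin{equation}
(b_1\cdots b_r)^2=f^T(U^TU)^{-1}f=\|(\Theta^T)^{-1}f\|^2 ,
\end{equation}
where $\Theta=\Psi_{r+1}+\ii\Psi_r$. The last step uses $\Theta^\dagger\Theta=U^TU$, which follows from $U^TJU=0$.

Let $\tilde H$ be ${\cal H}$ restricted to columns $1,\dots,r$, with an absorbing term $-\ii$ added on column $r$, and let $G=(\tilde H-E)^{-1}$. Applying $\tilde H-E$ to the wave $\psi_k=\Psi_k\psi_1$ gives $-\Theta\psi_1$ on column $r$ and zero elsewhere. The corner blocks of $G$ are therefore $G_{1r}=G_{r1}^T=-\Theta^{-1}$. If $\phi$ is the result of applying $G$ to the source that equals $1$ on all of column $1$, then
\begin{equation}
A_0(r,L)=-\frac12\ln\frac In,\qquad I=\sum_{x\in\,{\rm col.}\,r}|\phi(x)|^2 .
\label{eq:I}
\end{equation}
Put $C_0=|E|+W/2+2d$. Since $\|T_k^{\pm1}\|\le C_0$, every singular value of $G_{r1}$ lies in $[C_0^{-r},C_0^r]$. In particular
\begin{equation}
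|A_0(r,L)|\le r\ln C_0 .
\label{eq:apriori}
\end{equation}
The bound on singular values also holds with free transverse boundaries.

{\it Localization condition.}
We shall assume that there are $s\in(0,1)$ and $C,\mu>0$ such that
\begin{equation}
\langle|G_\Lambda(x,x')|^s\rangle\le Ce^{-\mu|x-x'|}
\label{eq:loc}
\end{equation}
for all $r,L$ and every system $\Lambda$ obtained from the sample by deleting sites or bonds. Distances refer to the intact sample.

This holds at strong disorder~\cite{am93,sch15}. Indeed, $G_\Lambda(x,x)=(\varepsilon_x-\zeta)^{-1}$ with $\zeta$ independent of $\varepsilon_x$, and for $x'\ne x$,
\[
G_\Lambda(x',x)=-G_\Lambda(x,x)\sum_{x''\sim x}G_{\Lambda\setminus x}(x',x'').
\]
Moreover $\langle|\varepsilon_x-\zeta|^{-2/3}\rangle\le3(2/W)^{2/3}$ for every complex $\zeta$. Iteration bounds $\langle|G_\Lambda|^{2/3}\rangle$ by a sum over self-avoiding walks, with this weight for each site visited. So Eq.~(\ref{eq:loc}) holds at all energies when $W>2[3(2d-1)]^{3/2}$, which in $d=2$ means $W>54$.

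{\it Independent channels.}
To see the origin of the asymmetry, replace $I$ by $Z_K=\xi_1+\dots+\xi_K$. The $\xi_m$ are independent copies of a variable $\xi$ with $0<\xi_-\le\xi\le\xi_+<\infty$. We put $\Delta=\ln(\xi_+/\xi_-)$ and
\begin{equation}
\Phi(t)=-\ln\langle\exp(-\xi e^{-t})\rangle,\qquad v(t)=-\ln\Phi(t).
\label{eq:Phi}
\end{equation}
As a function of $e^{-t}$, $\Phi$ is increasing and concave and vanishes at the origin, so $0<v'\le1$. Also $\xi_-\le e^t\Phi(t)\le\xi_+$. Thus $v$ has a smooth inverse $y$ on the real line, and
\begin{equation}
z\equiv y'-1\ge0,\qquad \int z(u)\,du\le\Delta .
\end{equation}

Let $g$ be an independent Gumbel variable, with $\Prob(g\le t)=\exp(-e^{-t})$. Adding it to $\ln Z_K$ is a device familiar from polymers on trees~\cite{ds88}. It gives $\Prob(\ln Z_K+g\le t)=e^{-K\Phi(t)}$, so $\ln Z_K+g$ is distributed as $y(\ln K+g)$. For real $u$ and $j=2,3$ we therefore define
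\begin{equation}
\hk_j(u)=\kappa_j\big(y(u+g)\big)-\kappa_j(g),
\end{equation}
and have $\hk_j(\ln K)=\kappa_j(\ln Z_K)$. Since $|y(u+g)-y(u)|\le|g|+\Delta$,
\begin{equation}
|\hk_j(u)|+|\hk_j'(u)|\le C(1+\Delta)^j .
\label{eq:lip}
\end{equation}
For $\hk_j'$, let the derivative act on the density of $u+g$.

\medskip
\noindent{\bf Proposition.} {\it There is an absolute constant $\theta>0$ such that, for every such $\xi$ and every bounded weight $w>0$ with $|\ln w(u)-\ln w(u')|\le\theta|u-u'|$,}
\begin{equation}
\int w\Big[\hk_3-\frac1{10}\hk_2^{3/2}\Big]du\ \ge\ \frac1{25}\int wz\,du .
\label{eq:main}
\end{equation}

\noindent{\it Proof.}
We first write the cumulants as integrals over $u_1<u_2<u_3$. Let $F_i=\exp(-e^{u-u_i})$. The events $\{u+g>u_i\}$ are nested, and the joint cumulant of their three indicators is $F_1(2F_2-1)(1-F_3)$. Up to a constant, $y(u+g)$ is the integral of such indicators against $y'$. Subtracting the case $y'=1$ gives
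\begin{equation}
\hk_3(u)=6\int F_1(2F_2-1)(1-F_3)\,d\omega ,
\label{eq:k3}
\end{equation}
where $d\omega=[y'(u_1)y'(u_2)y'(u_3)-1]\,du_1du_2du_3\ge0$.

Let $g'$ be an independent copy of $g$. Put $D=|y(u+g)-y(u+g')|$ and $D_0=|g-g'|\le D$. Then $2\hk_2=\langle D^2-D_0^2\rangle\ge0$, and
\[
(2\hk_2)^{3/2}\le\langle(D^2-D_0^2)^{3/2}\rangle\le\langle D^3-D_0^3\rangle .
\]
The interval between $u+g$ and $u+g'$ contains all three $u_i$ with probability $2F_1(1-F_3)$. The right side thus equals $12\int F_1(1-F_3)\,d\omega$, and
\begin{equation}
\hk_2(u)^{3/2}\le3\sqrt2\int F_1(1-F_3)\,d\omega .
\label{eq:k2}
\end{equation}

Next we integrate over $u$. Put $a=e^{u-u_1}$, $\alpha=e^{u_1-u_2}$ and $\beta=e^{u_2-u_3}$, so that $F_1=e^{-a}$, $F_2=e^{-a\alpha}$, $F_3=e^{-a\alpha\beta}$ and $du=da/a$. Frullani's formula gives
\[
\int F_1(1-F_3)\,du=\ln(1+\alpha\beta)\le\alpha\beta
\]
and
\begin{align}
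\int F_1&(2F_2-1)(1-F_3)\,du\nonumber\\
&=2\ln\Big(1+\frac{\alpha\beta}{1+\alpha}\Big)-\ln(1+\alpha\beta)\nonumber\\
&=\ln\Big[1+\frac{\alpha\beta(1-\alpha^2+\alpha\beta)}{(1+\alpha)^2(1+\alpha\beta)}\Big].
\label{eq:kernel}
\end{align}
This kernel is positive, which is what fixes the sign of the skewness. The fraction in the last line is at least $\chi/8$, where $\chi=2\alpha\beta-2\alpha^2\beta+\alpha^2\beta^2\in[0,1]$. By concavity of the logarithm, the kernel is at least $\chi\ln(9/8)$.

Now insert the weight. We have $F_1(1-F_3)\le\alpha\beta\,ae^{-a}$ and $|w(u)/w(u_1)-1|\le e^{\theta|\ln a|}-1$. Replacing $w(u)$ by $w(u_1)$ therefore changes either $u$-integral by $O(\theta)\,w(u_1)\alpha\beta$. With the notation $[p,q]=\int w(u_1)\alpha^p\beta^q\,d\omega$, which is finite for $p,q\ge1$, we obtain
\begin{align}
\int w\hk_3\,du&\ge6\ln\tfrac98\,\big(2[1,1]-2[2,1]+[2,2]\big)\nonumber\\
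&\qquad-O(\theta)[1,1],\label{eq:low}\\
\int w\hk_2^{3/2}du&\le\big(3\sqrt2+O(\theta)\big)[1,1].\label{eq:up}
\end{align}

It remains to show that
\begin{equation}
2[1,1]-2[2,1]+[2,2]\ge\big(\tfrac23-O(\theta)\big)[1,1].
\label{eq:hardy}
\end{equation}
We expand $d\omega$ in powers of $z$ and treat each degree separately. In degrees one and two we integrate out the variables that carry no factor $z$. If $u_1$ is among them, we move $w$ to the lowest remaining variable, which changes each bracket by a relative amount $O(\theta)$.

(i) In degree one, $[p,q]$ becomes $(3/pq)\int wz\,du$. The left side of Eq.~(\ref{eq:hardy}) is then $5/4$ times $[1,1]$.

(ii) In degree two, let the two remaining points be a distance $t$ apart, and put $h=e^{-t}$. The free point may lie to their left, between them, or to their right. Adding the three cases, the kernels of $[1,1]$, $[2,1]$ and $[2,2]$ are $h(2+t)$, $3h/2$ and $h^2(1+t)$. The left side of Eq.~(\ref{eq:hardy}) minus $\frac23[1,1]$ has the kernel
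\[
h\big[-\tfrac13+\tfrac43t+h(1+t)\big],
\]
which is positive because $h+t\ge1$.

(iii) In degree three, put $P=[2,2]$ and $Q=[1,1]-[2,1]$. Then $[2,1]-[2,2]=\int zB_-B_+\,du$, with
\begin{align*}
B_-(u)&=\int_{u'<u}w(u')\,e^{2(u'-u)}z(u')\,du',\\
B_+(u)&=\int_{u'>u}\big(e^{u-u'}-e^{2(u-u')}\big)z(u')\,du' .
\end{align*}
Write $w_i=w(u_i)$ and $d\omega_3=\prod_iz(u_i)\,du_i$. Expanding the squares and ordering the variables, we find for $\theta\le2$ that
\begin{align*}
\int\frac{zB_-^2}{w}\,du&=2\int\frac{w_1w_2}{w_3}\,\alpha^2\beta^4\,d\omega_3\le2P,\\
\int zwB_+^2\,du&=2\int w_1(\alpha-\alpha^2)(\alpha\beta-\alpha^2\beta^2)\,d\omega_3\le2Q .
\end{align*}
The Cauchy--Schwarz inequality gives $[2,1]-[2,2]\le2\sqrt{PQ}$. Hence
\[
[1,1]\le(\sqrt P+\sqrt Q)^2\le\tfrac32(P+2Q),
\]
and Eq.~(\ref{eq:hardy}) follows.

By Eqs.~(\ref{eq:low})--(\ref{eq:hardy}), the left side of Eq.~(\ref{eq:main}) is at least $\big(4\ln\frac98-\frac{3\sqrt2}{10}-O(\theta)\big)[1,1]$. The numerical constant exceeds $0.046$. Finally, the term of $d\omega$ containing only $z(u_1)$ shows that $[1,1]\ge\int wz\,du$. \hfill$\square$

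\section{Strips and bars of the lattice}
\label{twod}

We now return to the Anderson model, where the pieces are neither independent nor given in advance. Our results are the following.

\medskip
\noindent{\bf Theorem 1.} {\it Assume Eq.~(\ref{eq:loc}) and
\begin{equation}
E^2+2d-1<W^2/4 .
\label{eq:res}
\end{equation}
There is a finite $\nu$ such that, for every sufficiently large $r$, some width $L$ with $r\le L\le r^\nu$ gives $A(r,L)$ a skewness $S\le-1/10$.}

\medskip
The proof shows more: $\kappa_3+\kappa_2^{3/2}/10$ is negative on average over these widths, for a weight that is uniform in $\ln L$ with power-law cutoffs.

\medskip
\noindent{\bf Theorem 2.} {\it Assume Eq.~(\ref{eq:loc}).

(a) Let $L_r/r\to\infty$, however slowly, with $L_r\le e^{\sqrt r}$. Suppose that $[A(r,L_r)-a_r]/\sigma_r$ converges in law to $X$, with $\sigma_r\to\infty$. Then, for each integer $j\ge2$, $[A(r,jL_r)-a_r]/\sigma_r$ converges in law to the minimum of $j^{d-1}$ independent copies of $X$.

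(b) Suppose that for every positive integer $\rho$ the variable $A(r,\rho r)$, after centering and division by a diverging scale, converges in law to the same nondegenerate $X$. Then $X$ has an extreme-value law for minima. In particular, it is not of Gaussian, Tracy--Widom or Baik--Rains type.}

\medskip
For the parameters $d=2$, $E=0$, $W=10$ of Ref.~\onlinecite{dq02}, Eq.~(\ref{eq:res}) is satisfied, and only Eq.~(\ref{eq:loc}) has to be assumed.

{\it Cutting the sample into blocks.}
Let $L=j\ell$. Divide the cross-section into $K=j^{d-1}$ cubes of side $\ell$, and delete all bonds that cross their faces. This leaves $K$ independent blocks of length $r$. Let $G^{(m)}$ and $\phi^{(m)}$ be the Green's function and the wave of block $m$. Call a site of column $r$ {\it interior} if it is at least $C_1r$ away from every deleted bond, with $C_1$ chosen below. Put
\begin{equation}
\xi_m=\delta^2+\sum_{x\ {\rm interior}}|\phi^{(m)}(x)|^2,\qquad\delta=(eC_0)^{-r},
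\label{eq:xi}
\end{equation}
where the sum is over block $m$. The $\xi_m$ are independent, and their common law depends on $r$ and $\ell$ but not on $j$.

\medskip
\noindent{\bf Lemma 1.} {\it Assume Eq.~(\ref{eq:loc}). For large $r$ and $r\le\ell\le L\le e^{r/4d}$,}
\begin{equation}
\Prob\big(|\ln I-\ln Z_K|>C\vartheta\big)\le C\vartheta,\quad\vartheta=(r/\ell)^{1/2}.
\end{equation}

\noindent{\it Proof.}
We may assume that $\vartheta$ is small, by enlarging $C$. For an interior site $x$ of block $m$, the resolvent identity gives
\[
\phi(x)-\phi^{(m)}(x)=-\sum G^{(m)}(x,x')\,\phi(x''),
\]
summed over deleted bonds $(x',x'')$ with $x'$ in that block. Eq.~(\ref{eq:loc}) implies $\langle|\phi(x'')|^s\rangle\le C$. By Cauchy--Schwarz, the difference has a moment of order $s/2$ at most $Crn\,e^{-\mu C_1r/2}$. Choose $C_1$ so that $\delta^{-s/2}e^{-\mu C_1r/2}\le e^{-2r}$. Since $n^2\le e^{r/2}$, all these differences are at most $\delta$, except with probability $e^{-r}$.

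Let $I^\circ$ be the part of $I$ due to interior sites. Eq.~(\ref{eq:apriori}) gives $n\delta^2\le e^{-2r}I$. Outside the exceptional event we therefore have $|Z_K-I^\circ|\le4e^{-r}I$. By translation invariance $\langle|\phi(x)|^2/I\rangle=1/n$, so $\langle1-I^\circ/I\rangle\le C\vartheta^2$. Markov's inequality gives $1-I^\circ/I\le\vartheta$, except with probability $C\vartheta$. As $e^{-r}\le\vartheta$, the lemma follows. \hfill$\square$

\medskip
{\it Absence of self-averaging.}
The Proposition is useful only if $z$ is not negligible, that is, if $Z_K$ has not yet settled at its mean. We ensure this by tuning one site to resonance, a mechanism used on trees in Ref.~\onlinecite{aw13}. From here until the proof of Theorem~2 we take $\ell=r^9$, and build $\Phi$, $y$ and $z$ from the variable of Eq.~(\ref{eq:xi}). Since $\delta^2\le\xi\le\delta^2+\ell^{d-1}C_0^{2r}$, we have $\Delta\le Cr$.

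\medskip
\noindent{\bf Lemma 2.} {\it Assume Eqs.~(\ref{eq:loc}) and (\ref{eq:res}). For each $q>0$ there is $q'>q$ such that, for large $r$,}
\begin{equation}
\int_{q\ln r}^{q'\ln r}z(u)\,du\ge1 .
\end{equation}

\noindent{\it Proof.}
Let $t_1=y(q\ln r)$, so that $\Phi(t_1)=r^{-q}$, and put $\tau=e^{t_1}r^{-q}/4$. From
\[
r^{-q}/2\le1-e^{-\Phi(t_1)}\le\tau e^{-t_1}+\Prob(\xi>\tau)
\]
we get $\Prob(\xi>\tau)\ge r^{-q}/4$. We claim that there is $q_1$, independent of $r$ and $R$, such that for large $r$
\begin{equation}
\Prob(\xi>R^2\tau)\ge r^{-q_1}/R,\qquad1\le R\le e^{\sqrt r}.
\label{eq:amp}
\end{equation}

Granting this, take $R=r^{q_1+1}$ and $t_2=\ln(R^2\tau)$. Then
\[
\Phi(t_2)\ge(1-e^{-1})\Prob(\xi>e^{t_2})\ge r^{-q_1}/2R .
\]
Hence $v(t_2)\le(2q_1+2)\ln r$, and
\[
\int_{v(t_1)}^{v(t_2)}z\,du=\ln\frac{e^{t_2}\Phi(t_2)}{e^{t_1}\Phi(t_1)}\ge\ln\frac r8\ge1 .
\]
This is the lemma, with $q'=2q_1+2$. We prove Eq.~(\ref{eq:amp}) in five steps. In them $G$ and $\phi$ refer to a single block.

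(i) {\it Reduction to one matrix element.}
Let $G_*$ be the largest $|G(o,x)|$ with $x$ in column $1$ and $o$ interior. Each row of $G_{r1}$ has norm at least $C_0^{-r}$, so $\delta^2\le\ell^{d-1}G_*^2$. Consequently $\xi\le2\ell^{3(d-1)}G_*^2$. By a union bound there are fixed sites $x,o$ with
\begin{equation}
\Prob(|G(o,x)|>\tau')\ge p,
\label{eq:p}
\end{equation}
where $\tau'=(\tau/2\ell^{3(d-1)})^{1/2}$ and $p=r^{-q}/4\ell^{2(d-1)}$.

(ii) {\it Dependence on $\varepsilon_x$.}
Let ${\cal N}$ be the set of the $m\le2d-1$ neighbors of $x$. Let $G'$ and $\phi'$ refer to the block with $x$ deleted. With all sums over ${\cal N}$, define
\begin{gather*}
\Sigma=\sum G'(x',x''),\qquad a_{\rm out}=\sum G'(o,x'),\\
a_{\rm in}=1-\sum\phi'(x').
\end{gather*}
These do not depend on $\varepsilon_x$. Eliminating all sites but $x$ gives
\begin{equation}
G(o,x)=\frac{-a_{\rm out}}{\varepsilon_x-E-\Sigma},\quad
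\phi(o)=\phi'(o)-\frac{a_{\rm in}a_{\rm out}}{\varepsilon_x-E-\Sigma}.
\label{eq:pole}
\end{equation}

Let $\Sigma^\circ$ be the value of $\Sigma$ when column $r$ is deleted as well; it is real. The resolvent identity writes $\Sigma-\Sigma^\circ$ as a sum of $O(\ell^{d-1})$ products of two Green's functions, each spanning at least $r-3$ columns. By Eq.~(\ref{eq:loc}), Cauchy--Schwarz and Markov's inequality,
\begin{equation}
\Prob(|\Sigma-\Sigma^\circ|>e^{-cr})\le e^{-cr}.
\label{eq:sig}
\end{equation}

(iii) {\it The residue is rarely small.}
Let ${\cal F}$ denote the energies of the sites other than $x$ and those in ${\cal N}$. On ${\cal N}$ we have $G'=({\rm diag}\,\varepsilon+B)^{-1}$, where the Schur complement $B$ depends only on ${\cal F}$. Eq.~(\ref{eq:loc}) gives $\langle\|B\|^s\rangle\le C$. By Cramer's rule, $a_{\rm out}=P_1/P_0$ and $a_{\rm in}=P_2/P_0$, with $P_0=\det({\rm diag}\,\varepsilon+B)$. Given ${\cal F}$, each $P_i$ is a polynomial of degree at most one in each of the $m$ energies on ${\cal N}$.

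For such a polynomial, with maximum modulus $\|P\|$ on $[-W/2,W/2]^m$,
\begin{equation}
\Prob(|P|<\gamma\|P\|)\le4m\gamma^{1/m}.
\label{eq:remez}
\end{equation}
This is an elementary case of the known small-value estimates~\cite{cw01}. To check it, start from a maximizing point and replace its coordinates by the random ones, one at a time. As $P$ is affine in each, a step multiplies $|P|$ by less than $\gamma^{1/m}$ with probability at most $4\gamma^{1/m}$.

Put $\bar a=\|P_1\|/\|P_0\|$, which depends only on ${\cal F}$. For $0<\gamma<1$, each of the three events
\begin{equation}
|G(o,x)|>\bar a/\gamma^2,\quad|a_{\rm out}|<\gamma\bar a,\quad|a_{\rm in}|<\gamma
\label{eq:bad}
\end{equation}
has probability at most $C\gamma^{s/2m}$. The first requires $|P_0|<\gamma\|P_0\|$ or $|\varepsilon_x-E-\Sigma|<\gamma$. The second requires $|P_1|<\gamma\|P_1\|$. For the third, the product of all $m$ energies has coefficient $1$ in $P_2$, so $\|P_2\|\ge(W/2)^m$. Also $\|P_0\|\le(W+\|B\|)^m$. Hence either $\|B\|>\gamma^{-1/2m}$ or $|P_2|<C\gamma^{1/2}\|P_2\|$.

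(iv) {\it The resonance is accessible.}
By Eq.~(\ref{eq:res}) we can fix $\eta\in(0,W/2)$ such that $W'=W/2-\eta$ satisfies $W'^2>E^2+2d-1$. Condition on ${\cal F}$. Let one energy on ${\cal N}$ equal $t\in[-W',W']$, and let the others differ from $t$ by fixed amounts of modulus at most $\eta$. Diagonalizing the real symmetric Schur complement gives
\[
\Sigma^\circ=\sum_i\frac{r_i}{t-t_i},\qquad r_i\ge0,\quad\sum_ir_i=m .
\]
Boole's identity~\cite{aw15} states that, for such a function and any $b>0$, each of the sets $\{\Sigma^\circ>b\}$ and $\{\Sigma^\circ<-b\}$ has length $m/b$. The set of $t$ with $|E+\Sigma^\circ|>W'$ thus has length
\[
\frac m{W'-E}+\frac m{W'+E}=\frac{2W'm}{W'^2-E^2}<2W' .
\]
Integrating over $t$ and the differences, we find a constant $c_1\in(0,1]$ with
\begin{equation}
\Prob\big(|E+\Sigma^\circ|\le W'\ \big|\ {\cal F}\big)\ge c_1 .
\label{eq:boole}
\end{equation}

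(v) {\it Tuning $\varepsilon_x$.}
Take for $\gamma$ a negative power of $r$ so small that each event in Eq.~(\ref{eq:bad}) has probability at most $c_1p/12$. For large $r$ the event in Eq.~(\ref{eq:sig}) obeys the same bound. Eq.~(\ref{eq:p}) then gives $\Prob(\bar a>\gamma^2\tau')\ge p/2$. We apply Eq.~(\ref{eq:boole}) on this event, and remove the last two events of Eq.~(\ref{eq:bad}) and that of Eq.~(\ref{eq:sig}). With probability at least $c_1p/4$,
\[
|E+\Sigma^\circ|\le W',\quad|\Sigma-\Sigma^\circ|\le e^{-cr},\quad|a_{\rm in}a_{\rm out}|>\gamma^4\tau' .
\]
None of these conditions involves $\varepsilon_x$.

Put $h=\gamma^4\tau'/(4R\sqrt\tau)$. For large $r$ we have $e^{-cr}\le h\le\eta/2$. For $h'\in[h,2h]$, both values $\varepsilon_x=E+\Sigma^\circ\pm h'$ lie in $[-W/2,W/2]$. By Eq.~(\ref{eq:pole}), the corresponding values of $\phi(o)$ differ by
\[
\frac{2h'\,|a_{\rm in}a_{\rm out}|}{|h'^2-(\Sigma-\Sigma^\circ)^2|}\ge\frac{|a_{\rm in}a_{\rm out}|}{2h}>2R\sqrt\tau .
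\]
One of them therefore has modulus greater than $R\sqrt\tau$. It follows that $\Prob(\xi>R^2\tau)\ge c_1ph/4W$. Both $p$ and $Rh$ are bounded below by fixed powers of $1/r$, which proves Eq.~(\ref{eq:amp}). \hfill$\square$

\medskip
{\it Proof of Theorem 1.}
Suppose first that $N_{\rm in}=0$. Take $\theta$ from the Proposition, put $q=4d+4/\theta$, and take $q'$ from Lemma~2. Define
\[
w(u)=\exp\big\{-\theta\,{\rm dist}\big(u,[q\ln r,q'\ln r]\big)\big\}.
\]
The right side of Eq.~(\ref{eq:main}) is then at least $1/25$. Let $u_-=4d\ln r$ and $u_+=(q'+4/\theta)\ln r$. Outside $[u_-,u_+]$ the total weight is $2r^{-4}/\theta$. By Eq.~(\ref{eq:lip}), that region contributes $O(1/r)$ to the left side.

For $u\in[u_-,u_+]$, put $j=\lfloor e^{u/(d-1)}\rfloor$, $K=j^{d-1}$ and $L(u)=j\ell$. These widths lie between $r$ and a fixed power of $r$. We have $|u-\ln K|\le Cr^{-4}$. By Eq.~(\ref{eq:lip}), replacing $u$ by $\ln K$ changes $\hk_3$ and $\hk_2^{3/2}$ by $O(1/r)$.

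Next, $\ln(I/K)$ and $\ln(Z_K/K)$ are both bounded by $Cr$. Lemma~1, with $\vartheta=r^{-4}$, therefore gives $\langle|\ln I-\ln Z_K|\rangle\le Cr^{-3}$. For two variables bounded by $Cr$, the values of $\kappa_3$, and those of $\kappa_2^{3/2}$, differ by at most $Cr^2$ times their mean absolute difference. So we may replace $\ln Z_K$ by $\ln I$, with a further error $O(1/r)$.

Finally, $\ln I=-2A+\ln n$ by Eq.~(\ref{eq:I}). With the cumulants of $A(r,L(u))$ in the integrand, we arrive at
\begin{equation}
\int_{u_-}^{u_+}\!w\Big[\kappa_3+\frac{\kappa_2^{3/2}}{10}\Big]du\le-\frac1{200}+O\Big(\frac{\ln r}r\Big).
\label{eq:final}
\end{equation}
For large $r$ the integrand must be negative for some $u$. At that width $S<-1/10$.

For $N_{\rm in}\ge1$ we have $A(r,L)=A_0(N_{\rm in}+r,L)-A_0(N_{\rm in},L)$, and we show that the last term hardly fluctuates. Consider a sample of the fixed length $N_{\rm in}$. Solving the recursion with an arbitrary source, and using the bound on $\Theta^{-1}$, gives $\|G\|\le C$ uniformly in $L$ and in the site energies. With $V=\tilde H-E$ we have $G=(V^\dagger V)^{-1}V^\dagger$. The matrix $V^\dagger V$ has finite range and spectrum in $[c,C]$, so its Neumann series gives $|G(x,x')|\le Ce^{-c|x-x'|}$.

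Hence $|\phi|\le C$. From $\partial\phi(x')/\partial\varepsilon_x=-G(x',x)\phi(x)$ we get $|\partial I/\partial\varepsilon_x|\le C$, while $I\ge cn$. Each of the $nN_{\rm in}$ energies thus changes $A_0(N_{\rm in},L)$ by at most $C/n$. The Efron--Stein inequality~\cite{es81} bounds its variance by $C/n\le Cr^{-9}$. Its effect on Eq.~(\ref{eq:final}), taken at length $N_{\rm in}+r$, is absorbed in the error term. \hfill$\square$

\medskip
{\it Proof of Theorem 2.}
By Eq.~(\ref{eq:apriori}), the discarded steps contribute a bounded amount, which disappears on division by $\sigma_r$. We may thus take $N_{\rm in}=0$.

(a) Apply Lemma~1 with $\ell=L_r$, once with $K=1$ and once with $K=j^{d-1}$. With probability tending to one, and up to bounded errors, $A(r,L_r)$ equals $-\frac12\ln(\xi_1/\ell^{d-1})$ and $A(r,jL_r)$ equals $-\frac12\ln(Z_K/\ell^{d-1})$. The claim follows from $\max_m\xi_m\le Z_K\le K\max_m\xi_m$.

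(b) Two laws are of the same type if they are related by an increasing affine map. We use the convergence of types theorem: two nondegenerate limits of one sequence, under different affine normalizations, are of the same type~\cite{llr83}.

Fix $j$. By a diagonal argument there are integers $\rho_r\to\infty$, growing slowly enough that both $A(r,\rho_rr)$ and $A(r,j\rho_rr)$ converge to $X$ after normalization with diverging scales. Put $\bar F(t)=\Prob(X>t)$. By part (a), $\bar F^K$ is of the same type as $\bar F$ for $K=j^{d-1}$. The same then holds for all ratios of such $K$. These are dense in $(0,\infty)$, so by convergence of types it holds for every $K>0$.

The law of $X$ is therefore stable under minima. By the Fisher--Tippett--Gnedenko theorem~\cite{llr83}, it is of Gumbel, Fr\'echet or Weibull type. The last two have a finite endpoint, and the first has an exponential tail. The Gaussian, Tracy--Widom and Baik--Rains laws extend over the whole line, with both tails lighter than exponential, so none of them can occur. \hfill$\square$

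\section{Conclusions}
\label{conc}

We have shown that negative skewness of the TM decay factor in $d\ge2$ is more than a finite-size effect. At fixed disorder, every sufficiently large distance $r$ admits a width, polynomial in $r$, for which $S\le-1/10$. The sign agrees with the measurements of Refs.~\onlinecite{dq02} and \onlinecite{sad04}. In the proof it comes from the positive kernel of Eq.~(\ref{eq:kernel}), and needs no information about fluctuation exponents or any approximation by directed paths.

Theorem~2 concerns the bulk of the distribution at fixed aspect ratios. It shows that log-normal amplitudes with a diverging logarithmic variance cannot describe all aspect ratios, however the fitted mean and variance are allowed to depend on $r$ and $L$. The shapes proposed for the conductance on the basis of the polymer analogy cannot describe $A$ at all aspect ratios either. This does not exclude scaling in the weaker sense of a distribution that depends on both $r/\lambda$ and $L/r$.

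The results have three limits. First, Theorem~1 gives an average over widths, and hence some widths, with a large exponent $\nu$ that we have not optimized. It does not determine $S$ at the particular ratios $r/L=1/2$ and $1$ simulated in Ref.~\onlinecite{dq02}, and the constant $1/10$ is smaller than the magnitudes measured there. Second, we start each sample from a plane wave and keep $N_{\rm in}$ fixed. The stationary ensemble used in those simulations, in which $N_{\rm in}\to\infty$ at fixed $L$, is not covered. Third, we have verified Eq.~(\ref{eq:loc}) only at strong disorder; for $W=10$ in $d=2$ it is expected to hold but is an assumption here. We conjecture that, for $L/r$ bounded below and $L$ at most polynomial in $r$, the standardized decay factor in $d=2$ tends to the Gumbel law for minima, whose skewness is about $-1.14$.

\end{document}
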